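\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[A short proof of Gebert's integral formula]{A short proof of Gebert's integral formula for determinants of spectral projections}
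\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ and $B$ be self-adjoint operators which differ by a rank-one operator, and let $\xi$ be their spectral shift function. Gebert proved the formula
\[
-\ln\det\big(\id-\id_I(A)\id_{\R\setminus I}(B)\id_I(A)\big)
=\int_I\dd x\int_{\R\setminus I}\dd y\,\frac{\xi(x)\xi(y)}{(y-x)^2}
\]
for finite unions of intervals $I$ whose endpoints lie in common spectral gaps on which $\xi$ vanishes. We derive it from one operator identity, which follows from Cauchy's theorem once the perturbation determinant is split into two factors. The proof uses neither Cauchy determinants nor approximation by matrices, and it does not require the operators to be bounded from below.
\end{abstract}

\maketitle

\section{Introduction}

This note is about the Fredholm determinant
\begin{equation}\label{eq:intro}
\det\big(\id-\id_I(A)\id_{\R\setminus I}(B)\id_I(A)\big),
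\end{equation}
which compares the spectral subspaces of two self-adjoint operators $A$ and $B$ belonging to a set $I\subset\R$. Otte \cite{Otte} related determinants of this kind to operator-valued Wiener--Hopf equations. They also describe the overlap of two fermionic ground states, and so enter the study of Anderson's orthogonality catastrophe \cite{GKM,KOS}. For a rank-one perturbation, Gebert \cite{Gebert} evaluated \eqref{eq:intro} in terms of the spectral shift function. Our purpose is to give a simpler proof of his result, which is Theorem~\ref{thm:main} below.

The only earlier proof that we know of is the original one. It begins with matrices, where Cauchy's determinant and residue formulas for the eigenvectors turn \eqref{eq:intro} into a product over eigenvalues. It then constructs finite-rank approximations of bounded operators, controls their eigenvalues in the gaps, and proves that each side of the formula converges. Semibounded operators are finally reduced to bounded ones by passing to resolvents.

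We work with $A$ and $B$ directly. Write $P=\id_I(A)$ and $Q=\id_I(B)$, and let $g$ be the Cauchy transform of the part of the spectral shift function outside $I$. The main step is the identity
\begin{equation}\label{eq:idea}
PQ\,e^{g(B)}\,QP=e^{g(A)}P ,
\end{equation}
which holds because the difference of the two sides is a contour integral of a holomorphic function. Taking determinants shows that \eqref{eq:intro} equals $\exp(-\tr(g(B)Q-g(A)P))$, and this trace is Gebert's double integral.

The tools are classical. Splitting a logarithm into two holomorphic parts, and then converting a determinant of exponentials into a trace, is the pattern of Widom's operator proof of the strong Szeg\H{o} theorem \cite{Widom}. Lemma~\ref{lem:trace} is an elementary case of Krein's trace formula \cite[Ch.~8]{Yafaev}, which we prove in full. The operator $W$ in Section~\ref{sec:proof} is the standard intertwiner of two projections \cite[\S I.4.6]{Kato}. Precursors of \eqref{eq:idea} are described in Remark~\ref{rem:cauchy}.

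\section{Model and results}

Let $A$ be a self-adjoint operator on a separable complex Hilbert space $\cH$. Fix $\phi\in\cH$ and put
\[
V:=|\phi\rangle\langle\phi|,\qquad B:=A+V.
\]
The symbols $\sigma(\cdot)$, $\rho(\cdot)$ and $\cS^1$ stand for the spectrum, the resolvent set and the trace class. The perturbation determinant and the spectral shift function are
\[
\Delta(z):=1+\langle\phi,(A-z)^{-1}\phi\rangle,\qquad
\xi(x):=\frac1\pi\lim_{\varepsilon\downarrow0}\arg\Delta(x+i\varepsilon),
\]
with the argument taken in $[0,\pi]$. We use Krein's exponential representation, that is, the Herglotz representation of $\ln\Delta$, see \cite[\S 8.2]{Yafaev}. It says that the limit exists almost everywhere, that $\xi$ is integrable with $\int_\R\dd x\,\xi(x)=\|\phi\|^2$, and that
\begin{equation}\label{eq:exp}
\Delta(z)=\exp\Big(\int_\R\dd x\,\frac{\xi(x)}{x-z}\Big),\qquad z\in\C\setminus\R.
\end{equation}
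On $\rho(A)\cap\rho(B)\cap\R$ the function $\Delta$ is real, and it has no zeros there because $(B-x)(A-x)^{-1}\phi=\Delta(x)\phi$. Hence $\xi$ is defined at every point of this open set and is locally constant on it.

For $K\in\cS^1$ the Fredholm determinant $\det(\id-K)$ vanishes if and only if $1$ is an eigenvalue of $K$. The determinant is multiplicative and invariant under similarity; see \cite[Ch.~IV, \S1]{GK} for these facts. We also need the familiar identity
\begin{equation}\label{eq:detexp}
\det\big(e^{-X}e^{Y}\big)=e^{\tr(Y-X)}
\qquad\text{for bounded $X,Y$ with $Y-X\in\cS^1$},
\end{equation}
whose proof is recalled in the appendix.

\begin{theorem}\label{thm:main}
Let $I\subset\R$ be a finite union of closed intervals, bounded or not, and set $I^c:=\R\setminus I$. Suppose that
\begin{equation}\label{eq:hyp}
\partial I\subset\rho(A)\cap\rho(B)\qquad\text{and}\qquad\xi=0\ \text{ on }\partial I.
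\end{equation}
Then $\id_I(A)\id_{I^c}(B)\id_I(A)$ is trace class and
\begin{equation}\label{eq:main}
-\ln\det\big(\id-\id_I(A)\id_{I^c}(B)\id_I(A)\big)
=\int_I\dd x\int_{I^c}\dd y\,\frac{\xi(x)\xi(y)}{(y-x)^2}.
\end{equation}
\end{theorem}

\begin{remark}
This is \cite[Thm.~2.1]{Gebert}, without the assumption made there that $A$ is bounded from below.
\end{remark}

The two variants in \cite[Cor.~2.3 and 2.4]{Gebert} follow at once.

\begin{corollary}
In the setting of Theorem~\ref{thm:main}, let $J$ be the double integral in \eqref{eq:main}. Then
\[
\det\big(\id-\id_{I^c}(A)\id_I(B)\id_{I^c}(A)\big)=e^{-J},\qquad
\det\big(\id-(\id_I(A)-\id_I(B))^2\big)=e^{-2J}.
\]
\end{corollary}

\begin{proof}
The first formula is the theorem for the closure of $I^c$. The operators $\id_I(A)\id_{I^c}(B)\id_I(A)$ and $\id_{I^c}(A)\id_I(B)\id_{I^c}(A)$ have product zero and sum $(\id_I(A)-\id_I(B))^2$, which gives the second.
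\end{proof}

\section{Proofs}

By \eqref{eq:hyp}, deleting the isolated points of $I$ changes neither side of \eqref{eq:main}, so we assume that there are none. We also assume $\partial I\neq\emptyset$, since otherwise both sides are zero. The closure $\wt I$ of $I^c$ then has the same boundary as $I$ and satisfies the same hypotheses. We abbreviate
\[
P:=\id_I(A),\qquad Q:=\id_I(B),\qquad K:=PQ^\perp P,\qquad \wt K:=P^\perp QP^\perp,
\]
where $P^\perp:=\id-P$ and $Q^\perp:=\id-Q$. Replacing $I$ by $\wt I$ turns $K$ into $\wt K$. For a function $f$ on $I$, the operators $f(A)P$ and $f(B)Q$ are defined by extending $f$ by zero to $\R$.

\subsection{A contour integral and its trace}

Consider the closed sets
\[
\Omega:=\{z\in\C:\re z\in I\},\qquad \wt\Omega:=\{z\in\C:\re z\in\wt I\,\}.
\]
Their common boundary $\Gamma$ consists of finitely many vertical lines, which we orient so that $\Omega$ lies on the left. The residue theorem holds on $\Omega$, and on $\wt\Omega$, for integrands that are $O(|z|^{-2})$ at infinity in the respective set: if we cut off at $|z|=r$, the arcs contribute $O(1/r)$.

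By \eqref{eq:hyp}, $\xi$ vanishes near $\partial I$. So the closed set $\Sigma:=\sigma(A)\cup\sigma(B)\cup\supp\xi$ has distance $\delta>0$ from $\partial I$, and
\begin{equation}\label{eq:dist}
|z-x|^2\geq\delta^2+(\im z)^2,\qquad z\in\Gamma,\ x\in\Sigma.
\end{equation}

Let $R_A(z):=(z-A)^{-1}$ and $R_B(z):=(z-B)^{-1}$. Applying the resolvent identity $R_B-R_A=R_BVR_A$ to $\phi$ gives $R_B\phi=R_A\phi/\Delta$. For $z\notin\R$ we therefore have
\begin{equation}\label{eq:res}
R_B(z)-R_A(z)=\frac{R_A(z)VR_A(z)}{\Delta(z)},
\end{equation}
and, by \eqref{eq:exp},
\begin{equation}\label{eq:trres}
\tr\big(R_B(z)-R_A(z)\big)=\frac{\Delta'(z)}{\Delta(z)}=\int_\R\dd x\,\frac{\xi(x)}{(z-x)^2}.
\end{equation}

\begin{lemma}\label{lem:trace}
Let $f$ be holomorphic near $\Omega$ and bounded on $\Omega$. Then
\begin{equation}\label{eq:contour}
f(B)Q-f(A)P=\frac1{2\pi i}\int_\Gamma\dd z\,f(z)\big(R_B(z)-R_A(z)\big).
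\end{equation}
This operator is trace class, and its trace is $\int_I\dd x\,\xi(x)f'(x)$.
\end{lemma}

\begin{proof}
On $\Gamma$ the trace norm of $R_BVR_A$ is at most $\|\phi\|^2/(\delta^2+(\im z)^2)$ by \eqref{eq:dist}, so the integral converges in $\cS^1$. Let $F:=f$ on $I$ and $F:=0$ on $I^c$. For $a\in\sigma(A)$ and $b\in\sigma(B)$ the residue theorem on $\Omega$ gives
\[
F(b)-F(a)=\frac1{2\pi i}\int_\Gamma\dd z\,f(z)\Big(\frac1{z-b}-\frac1{z-a}\Big).
\]
Take a unit vector $\psi\in\dom A=\dom B$, and integrate in $a$ and $b$ against its spectral measures for $A$ and $B$, respectively. Fubini's theorem applies, because the bracket is bounded by $|b-a|/(\delta^2+(\im z)^2)$ and both measures have finite first moments. Thus the two bounded operators in \eqref{eq:contour} have the same quadratic form on a dense subspace, and they are equal.

By \eqref{eq:trres}, \eqref{eq:dist} and Fubini's theorem, their trace is
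\[
\int_\R\dd x\,\xi(x)\,\frac1{2\pi i}\int_\Gamma\dd z\,\frac{f(z)}{(z-x)^2}
=\int_I\dd x\,\xi(x)f'(x).\qedhere
\]
\end{proof}

The choice $f=1$ shows that $Q-P\in\cS^1$. Hence $K=P(P-Q)P$ and $\wt K=P^\perp(Q-P)P^\perp$ are trace class.

\subsection{Splitting the perturbation determinant}

By \eqref{eq:exp} we have $\Delta=e^{g}e^{\wt g}$ on $\C\setminus\R$, where
\[
g(z):=\int_{I^c}\dd y\,\frac{\xi(y)}{y-z},\qquad
\wt g(z):=\int_I\dd x\,\frac{\xi(x)}{x-z}.
\]
The set $\Sigma\cap I^c$ has distance at least $\delta$ from $\Omega$. Thus $g$ is holomorphic near $\Omega$ and bounded on $\Omega$ by $\|\phi\|^2/\delta$. The same holds for $\wt g$ on $\wt\Omega$. We define the bounded self-adjoint operators
\[
X:=g(A)P,\qquad Y:=g(B)Q .
\]
Lemma~\ref{lem:trace} with $f=g$ gives $Y-X\in\cS^1$ and
\begin{equation}\label{eq:J}
\tr(Y-X)=\int_I\dd x\int_{I^c}\dd y\,\frac{\xi(x)\xi(y)}{(y-x)^2}=J.
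\end{equation}
We now prove \eqref{eq:idea}.

\begin{lemma}\label{lem:key}
We have
\begin{equation}\label{eq:key}
PQ\,e^Y\,QP=e^XP .
\end{equation}
In particular, $\det(\id-K)\neq0$.
\end{lemma}

\begin{proof}
Use \eqref{eq:contour} with $f=e^g$, multiply by $P$ on both sides and insert \eqref{eq:res}. Since $e^g/\Delta=e^{-\wt g}$, the result is
\[
PQe^YQP-e^XP=\frac1{2\pi i}\int_\Gamma\dd z\,e^{-\wt g(z)}\,\big(R_A(z)P\big)V\big(R_A(z)P\big).
\]
The function $R_A(z)P$ extends holomorphically to $\C\setminus(\sigma(A)\cap I)$, an open set containing $\wt\Omega$. For $z\in\wt\Omega$ its norm is at most $1/\dist(z,I)=1/\dist(z,\partial I)$, which is $O(|z|^{-1})$ at infinity because $\partial I$ is finite. The integrand is therefore holomorphic near $\wt\Omega$ and $O(|z|^{-2})$ in $\wt\Omega$. By Cauchy's theorem on $\wt\Omega$ the integral vanishes, and \eqref{eq:key} follows.

If $K\psi=\psi$, then $P\psi=\psi$ and $\|QP\psi\|^2=\langle\psi,(P-K)\psi\rangle=0$. Now \eqref{eq:key} gives $e^X\psi=0$, so $\psi=0$. Hence $1$ is not an eigenvalue of $K$.
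\end{proof}

\begin{remark}\label{rem:cauchy}
Identity \eqref{eq:key} says that $e^{Y/2}QPe^{-X/2}$ is isometric on $\ran P$. For matrices with cyclic $\phi$, this amounts to the known fact that a Cauchy matrix with interlacing nodes becomes orthogonal when its rows and columns are suitably rescaled, see \cite{Fasino} and \cite[Sec.~2]{FFLS}. Related results on the unitarity of weighted Cauchy-type integral operators are due to Liaw and Treil \cite[Thms.~2.1 and 2.2]{LT}. None of these results is used here.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

It remains to take determinants in \eqref{eq:key}. To do so we complete $QP$ to the operator
\[
W:=QP+Q^\perp P^\perp=\id+(Q-P)(2P-\id)\in\id+\cS^1 .
\]
Since $K\wt K=0$, we have
\[
W^*W=PQP+P^\perp Q^\perp P^\perp=(\id-K)(\id-\wt K).
\]
The operator $e^Y$ commutes with $Q$ and is the identity on $\ran Q^\perp$, while $e^X$ is the identity on $\ran P^\perp$. So \eqref{eq:key} yields
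\[
W^*e^YW=PQe^YQP+P^\perp Q^\perp P^\perp=e^XP+P^\perp-\wt K=e^X(\id-\wt K).
\]
Equivalently,
\[
\id-\wt K=\big(e^{-X}W^*e^X\big)\big(e^{-X}e^Y\big)W ,
\]
where all three factors lie in $\id+\cS^1$. Taking determinants and using \eqref{eq:detexp} and \eqref{eq:J}, we obtain
\[
\det(\id-\wt K)=e^J\det(W^*W)=e^J\det(\id-K)\det(\id-\wt K).
\]
Lemma~\ref{lem:key}, applied to $\wt I$ in place of $I$, shows that $\det(\id-\wt K)\neq0$. Cancelling this factor leaves $\det(\id-K)=e^{-J}$, which is \eqref{eq:main}. \qed

\appendix

\section{The determinant of a product of exponentials}

We verify \eqref{eq:detexp}, including the fact that $e^{-X}e^Y\in\id+\cS^1$. Let $U(t):=e^{-tX}e^{tY}$. Its derivative $U'(t)=e^{-tX}(Y-X)e^{tY}$ is continuous in trace norm and $U(0)=\id$, so $U-\id$ is a continuously differentiable $\cS^1$-valued function. Jacobi's formula for the logarithmic derivative of a determinant \cite[Ch.~IV, \S1]{GK} gives
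\[
\frac{(\det U)'(t)}{\det U(t)}=\tr\big(U(t)^{-1}U'(t)\big)=\tr\big(e^{-tY}(Y-X)e^{tY}\big)=\tr(Y-X).
\]
Since $\det U(0)=1$, it follows that $\det U(1)=e^{\tr(Y-X)}$.

\begin{thebibliography}{99}

\bibitem{Fasino}
D.~Fasino, \emph{Orthogonal Cauchy-like matrices}, Numer. Algorithms \textbf{92} (2023), 619--637.

\bibitem{FFLS}
D.~Fasino, D.~Furch\`i, V.~Loi and S.~Serra-Capizzano, \emph{Matrix algebras with orthogonal Cauchy-like transforms and Toeplitz approximation: a negative result}, arXiv:2610.16723 (2026).

\bibitem{Gebert}
M.~Gebert, \emph{On an integral formula for Fredholm determinants related to pairs of spectral projections}, Integral Equations Operator Theory \textbf{90} (2018), no.~3, Art.~35. Numbering as in arXiv:1705.02796.

\bibitem{GKM}
M.~Gebert, H.~K\"uttler and P.~M\"uller, \emph{Anderson's orthogonality catastrophe}, Comm. Math. Phys. \textbf{329} (2014), 979--998.

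\bibitem{GK}
I.~C. Gohberg and M.~G. Krein, \emph{Introduction to the theory of linear nonselfadjoint operators}, Transl. Math. Monogr., vol.~18, Amer. Math. Soc., Providence, RI, 1969.

\bibitem{Kato}
T.~Kato, \emph{Perturbation theory for linear operators}, 2nd ed., Springer, Berlin, 1976.

\bibitem{KOS}
H.~K\"uttler, P.~Otte and W.~Spitzer, \emph{Anderson's orthogonality catastrophe for one-dimensional systems}, Ann. Henri Poincar\'e \textbf{15} (2014), 1655--1696.

\bibitem{LT}
C.~Liaw and S.~Treil, \emph{Rank one perturbations and singular integral operators}, J. Funct. Anal. \textbf{257} (2009), 1947--1975.

\bibitem{Otte}
P.~Otte, \emph{An adiabatic theorem for section determinants of spectral projections}, Math. Nachr. \textbf{278} (2005), 470--484.

\bibitem{Widom}
H.~Widom, \emph{Asymptotic behavior of block Toeplitz matrices and determinants.~II}, Adv. Math. \textbf{21} (1976), 1--29.

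\bibitem{Yafaev}
D.~R. Yafaev, \emph{Mathematical scattering theory: General theory}, Transl. Math. Monogr., vol.~105, Amer. Math. Soc., Providence, RI, 1992.

\end{thebibliography}

\end{document}
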